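\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stationary tails of a Markov modulated fluid network:
A short proof of the decay rate bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary buffer contents of a Markov modulated fluid network
with $d$ stations. Miyazawa bounded their tail decay rates through a fixed point
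equation for sets, and stated the exact rates for $d=2$. We give a short proof of
these results. The upper bounds come from one integration by parts, and the lower
bounds from the Lagrange multipliers of one concave program. No Palm calculus or
complex analysis is used. Three small examples show that the original statement is
false as printed. We prove it with the amendments that these examples require,
for every $d$ and with no nondegeneracy assumption.

\bigskip
\noindent{\bf Keywords}: Fluid network, Markov modulation, decay rate, reflection
map, fixed point equation, change of measure, convex duality.
\end{abstract}

\section{Introduction}

A fluid queue driven by a finite Markov chain is well understood when it has one
buffer. For networks of such queues, explicit results mostly concern feedforward
routing (e.g., see \cite{Kella}). It is therefore natural to ask only for the
exponential decay rates of the stationary distribution. We consider this question
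for a Markov modulated fluid network, MMFN for short, with $d\ge2$ stations and
arbitrary routing.

The question has a long history for other reflecting processes in two dimensions.
Borovkov and Mogul'skii \cite{BM} treat random walks. For reflecting Brownian
motion, Avram, Dai and Hasenbein \cite{ADH} solve the variational problem, and Dai
and Miyazawa \cite{DM11,DM13} determine the domain of the moment generating
function. Ozawa \cite{Ozawa} treats quasi-birth-and-death processes. In any
dimension, Majewski \cite{Maj} obtains steady-state large deviations through the
reflection map, with the rate given by a variational problem.

For the MMFN, the closest work is that of Miyazawa \cite{M}. His Theorem 3.1 gives
upper bounds in terms of the maximal solution of a fixed point equation, together
with the exact rates for $d=2$. His Theorem 3.2 gives lower bounds. The proofs use
truncated test functions with perturbed eigenvectors, Palm distributions, a cycle
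formula and partially reflected networks. For the exact rates, the reader is
referred to the analytic arguments of \cite{DM11,DM13}. We know of no other proof
for this model.

The present paper makes two points. The first is that this machinery can be
dispensed with. We reprove both theorems from textbook facts on the reflection map,
finite Markov chains and Lagrange multipliers, and use no lemma of \cite{M}. The
second is that Theorem 3.1 of \cite{M} is false as printed, so its literal
statement cannot be proved. One set operation in the fixed point equation has to be
moved. For $d\ge3$, the least solution has to replace the maximal one. Two smaller
amendments concern the exact rates. Remark~\ref{rem:changes} lists the changes, and
Section~\ref{sec:examples} gives a counterexample for each.

For the upper bounds, we keep the test functions and the iteration of
\cite{M,DM11}. Instead of truncating the test function, we restrict the initial
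state to a bounded set, as is usual in deriving stationary moments from a drift
inequality (cf.\ \cite{MT}). This leaves one exact identity, from which all the
finiteness statements are read off.

For the lower bounds, we maximize a linear function over the set that appears in
the fixed point equation. The multipliers tell us where a path should start, how
long it should run and how much it should be reflected. An exponential change of
measure then makes this path typical. Paths made of two segments are familiar from
\cite{ADH,BM}, and their relation to linear optimization over convex sets from
\cite{DM13}. What we gain from the multipliers is that the shapes of these sets
need not be classified.

There are seven sections. Section~\ref{sec:model} describes the model, and
Section~\ref{sec:main} states the results. Section~\ref{sec:upper} proves the upper
bounds and gives the counterexamples. Section~\ref{sec:lower} proves the lower
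bounds and the exact rates. The lemmas not proved on the way are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} contains some remarks.

\section{Markov modulated fluid network}\label{sec:model}

Inequalities between vectors, strict or not, are meant in every entry. We write
$|\cdot|$ for the Euclidean norm, $e_k$ for the $k$-th unit vector, and
$\theta_{-k}$ for $\theta$ with its $k$-th entry deleted.

\subsection{Dynamics and stability}

Let $\K=\{1,\dots,d\}$ be the set of stations. The background process $J(\cdot)$ is
an irreducible Markov chain on a finite set $\J$, with rate matrix $Q=(q_{ij})$ and
stationary distribution $\pi$. We write $\PP_i$ for its law started at $i$. In state
$i$, the exogenous input rates and the potential release rates form vectors
$\lambda(i)$ and $\mu(i)$. The routing matrix $P=(p_{k\ell})$ is substochastic with
$P^n\to0$. Put
\[
 R=\mathrm{Id}-P^{\mathsf T},\qquad v(i)=\lambda(i)-R\mu(i),\qquad
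 V(t)=\int_0^t v(J(s))\,ds .
\]
By the Neumann series, $R^{-1}\ge\mathrm{Id}$, and $R_A^{-1}\ge0$ for each principal
submatrix $R_A$.

For a continuous input $\xi$ with $\xi(0)\ge0$, there is a unique continuous pair
$(z,y)$ such that $z=\xi+Ry\ge0$, $y(0)=0$, $y$ is nondecreasing, and $y_k$ increases
only when $z_k=0$. We call $z$ the reflection of $\xi$. It has the following
properties (see \cite{HR}, \cite[Theorem 7.2]{CY} and \cite[Section 14.2]{Whitt}).
\begin{itemize}
\item[(R1)] $y$ is the least continuous nondecreasing function with $y(0)=0$ and
$\xi+Ry\ge0$.
\item[(R2)] If two inputs are within $\eps$ of each other on $[0,T]$, then their
$z$'s and their $y$'s are within $\kappa\eps$ there. The constant $\kappa$ depends
only on $R$.
\end{itemize}
By uniqueness, reflection commutes with scaling of space and time, and can be
restarted at any time. The buffer content process is the reflection of
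$Z(0)+V(\cdot)$:
\begin{equation}\label{eq:Z}
 Z(t)=Z(0)+V(t)+RY(t).
\end{equation}
Comparison with a constant input shows that $Z$ and $Y$ are Lipschitz in $t$, with a
constant depending only on $R$ and $\max_i|v(i)|$. We enlarge $\kappa$ to serve as
this constant too.

Throughout, we assume the stability condition
\begin{equation}\label{eq:stable}
 R^{-1}\bar v<0,\qquad\text{where }\bar v=\sum_i\pi(i)v(i).
\end{equation}
Then the Markov process $(Z(\cdot),J(\cdot))$ has a stationary distribution
\cite{KW}. We fix any one, let the process be stationary under $\PP$, and write $Z$
for $Z(0)$.

\subsection{Exponential martingale}

For $\theta\in\R^d$, let $K(\theta)=Q+\mathrm{diag}(\br{\theta,v(i)};\,i\in\J)$. Let
$\gamma(\theta)$ be its Perron--Frobenius eigenvalue, and $h_\theta$ the positive
right eigenvector whose largest entry is $1$. Since the eigenvalue is simple,
$\gamma$ is smooth and $h_\theta$ is continuous in $\theta$.

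We recall the standard facts about them (cf.\ \cite[Chapters XI and XIII]{Asm}). By
Dynkin's formula, $e^{\br{\theta,V(t)}}h(J(t))$ is a submartingale if
$K(\theta)h\ge0$, and
\[
 M_\theta(t)=e^{\br{\theta,V(t)}-\gamma(\theta)t}\,h_\theta(J(t))
\]
is a martingale. Hence $\gamma(\theta)=\lim_t t^{-1}\log\E_i e^{\br{\theta,V(t)}}$,
which is convex by H\"older's inequality.

Let $\PP_i^\theta$ have density $M_\theta(t)/M_\theta(0)$ with respect to $\PP_i$ up
to time $t$. Under it, $J(\cdot)$ is an irreducible chain with rates
$q_{ij}h_\theta(j)/h_\theta(i)$. Its stationary distribution $\pi^\theta$ is the
normalized entrywise product of the left and right eigenvectors. Differentiating the
eigenvalue equation gives $\nabla\gamma(\theta)=\sum_i\pi^\theta(i)v(i)$. In
particular, $\gamma(0)=0$, $\nabla\gamma(0)=\bar v$, and
\begin{equation}\label{eq:lln}
 V(t)/t\to\nabla\gamma(\theta)\qquad\PP_i^\theta\text{-a.s.}
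\end{equation}

\subsection{Geometric objects}

Let $\gamma_k(\theta)=\br{\theta,Re_k}$. For $A\subset\K$, and for a set $C$ of
vectors, define
\[
 \Gamma_A=\{\theta;\ \gamma(\theta)<0,\ \gamma_k(\theta)<0\ \forall k\in A\},\qquad
 C^\dn=\{\theta;\ \theta<\theta'\text{ for some }\theta'\in C\}.
\]
We abbreviate $\Gamma_\emptyset$ to $\Gamma$ and $\Gamma_{\{k\}}$ to $\Gamma_k$. In
\cite{M}, these sets are written $\Gamma_A^-$ and $\overleftarrow C$. The next lemma
is proved in Section~\ref{sec:geo}.

\begin{lemma}\label{lem:geo}
(a) $\Gamma_A$ is open and convex, and $t\Gamma_A\subset\Gamma_A$ for $0<t\le1$.\\
(b) $\Gamma_\K=\emptyset$. If $A\ne\K$, then some $\theta\in\Gamma_A$ has
$\theta_k>0$ for all $k\notin A$.\\
(c) For some $\ell$, there is $\theta\in\Gamma_{\K\setminus\{\ell\}}$ with
$\theta_\ell>0$ and $\theta_{-\ell}<0$.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Upper bounds and the rates for two stations}

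Define the moment generating functions and their domains by
\begin{align*}
 \varphi(\theta)&=\E e^{\br{\theta,Z}},&
 \DD&=\{\theta;\ \varphi(\theta)<\infty\},\\
 \varphi_k(\theta)&=\E\int_0^1e^{\br{\theta,Z(s)}}\,dY_k(s),&
 \DD_k&=\{\theta_{-k};\ \varphi_k(\theta)<\infty\}.
\end{align*}
These functions are nondecreasing in $\theta$, and $\varphi_k$ does not depend on
$\theta_k$. Since $Y_k$ is Lipschitz, $\varphi_k\le\kappa\varphi$.

The fixed point equation for sets $D_k\subset\R^{d-1}$, $k\in\K$, is
\begin{equation}\label{eq:fix}
 D_k=\Big(\{0\}\cup\bigcup_{A\ni k}\{\theta_{-k};\ \theta\in\Gamma_A,\
 \theta_{-\ell}\in D_\ell\ \forall\ell\notin A\}\Big)^{\dn}.
\end{equation}
For $d=2$ and $0\le b\le\infty$, put
\[
 F_1(b)=\sup\{\theta_1;\ \theta\in\Gamma_2,\ \theta_2<b\},\qquad
 F_2(b)=\sup\{\theta_2;\ \theta\in\Gamma_1,\ \theta_1<b\}.
\]
The following lemma is proved in Section~\ref{sec:fix}.

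\begin{lemma}\label{lem:fix}
(a) The iteration of \eqref{eq:fix} from $D_k^{(0)}=\{0\}^\dn$ increases to the least
solution. This solution differs from $(D_k^{(0)})$, and satisfies
\begin{equation}\label{eq:incl}
 D_k\subset\DD_k,\qquad k\in\K.
\end{equation}
(b) For $d=2$, the solution is unique, and hence also maximal. It is
$D_2=(-\infty,a_1)$, $D_1=(-\infty,a_2)$, where $a_1,a_2\in(0,\infty]$ satisfy
$a_1=F_1(a_2)$ and $a_2=F_2(a_1)$. Moreover, $a_k=F_k(\infty)$ for at least one $k$.
\end{lemma}

Below, $c$ is a unit vector in $\R_+^d$ and $B_0$ is a compact subset of $\R_+^d$. We
call $B_0$ a neighborhood if it contains $[0,\delta]^d$ for some $\delta>0$. The
supremum in \eqref{eq:a} is read as $0$ if its set is empty.

\begin{theorem}\label{thm:upper}
Let $(D_k)$ be the least solution of \eqref{eq:fix}, and put
\[
 D=\{\theta\in\Gamma^\dn;\ \theta_{-k}\in D_k\ \forall k\in\K\}.
\]
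Then $D\subset\DD$, and
\begin{align}
 \text{(a)}\quad&\limsup_{x\to\infty}\frac1x\log\PP(\br{c,Z}>x)
   \le-\sup\{\alpha\ge0;\ \alpha c\in D\},\label{eq:a}\\
 \text{(b)}\quad&\limsup_{x\to\infty}\frac1x\log\PP(Z\in xc+B_0)
   \le-\sup\{\br{\theta,c};\ \theta\in D\}.\label{eq:b}
\end{align}
These assertions remain true for any open sets $D_k$ satisfying \eqref{eq:incl}.

\noindent(c) Let $d=2$, and let $(D_k)$ be the solution of \eqref{eq:fix}. Then $D$
is the interior of $\DD$, and, for $k=1,2$ and every neighborhood $B_0$,
\begin{align}
 &\lim_{x\to\infty}\frac1x\log\PP(Z\in xe_k+B_0)=-\sup\{\theta_k;\ \theta\in D\},
   \label{eq:c1}\\
 &\lim_{x\to\infty}\frac1x\log\PP(\br{c,Z}>x)=-\sup\{\alpha\ge0;\ \alpha c\in D\}.
   \label{eq:c2}
\end{align}
\end{theorem}

Parts (a) and (b) are proved in Section~\ref{sec:pfupper}, and part (c) in
Section~\ref{sec:pfexact}.

\begin{remark}\label{rem:changes}
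The differences from Theorem 3.1 of \cite{M} are as follows.

(i) The equation printed there is
\begin{equation}\label{eq:printed}
 D_k=\bigcup_{A\ni k}\{\theta_{-k};\ \theta\in\Gamma_A^\dn,\
 \theta_{-\ell}\in D_\ell^\dn\ \forall\ell\notin A\}.
\end{equation}
In \eqref{eq:fix}, we apply $\dn$ last, and retain the starting set $\{0\}^\dn$. For
$d=2$, this gives the system of \cite[Lemma 4.3]{M}, of which \eqref{eq:printed} is
meant to be a rewriting. With \eqref{eq:printed}, the theorem fails already for $d=2$
(Example~\ref{ex:arrow}).

(ii) The maximal solution is used in \cite{M}, and \eqref{eq:incl} is asserted for
it. For $d=3$, this makes the theorem fail with either equation
(Example~\ref{ex:max}).

(iii) In (c), we take the interior of $\DD$, as in \cite{DM13}, and we need a
condition on $B_0$ (Example~\ref{ex:boundary}).

Nothing true is lost from the inclusion $D\subset\DD$. Let $(D_k)$ be any solution of
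\eqref{eq:printed}. Each $D_k$ is open. It is also the projection of $D$, because
every $\theta$ on the right of \eqref{eq:printed} lies in $D$. So $D\subset\DD$ implies
\eqref{eq:incl}, and Theorem~\ref{thm:upper} gives the converse. Thus we obtain the
inclusion, with (a) and (b), for the printed set $D^{(\max)}$ in every model where
that inclusion holds.
\end{remark}

\subsection{Lower bounds}

As in \cite{M}, let $G_k$ be the set of $\theta$ such that
\[
 \gamma(\theta)>0,\qquad [R^{-1}\nabla\gamma(\theta)]_k>0,\qquad
 \gamma_\ell(\theta)\ge0>\frac{\partial\gamma}{\partial\theta_\ell}(\theta)
 \quad\forall\ell\ne k.
\]

\begin{theorem}\label{thm:lower}
For $k\in\K$, a neighborhood $B_0$ and any unit vector $c\ge0$,
\begin{align*}
 \text{(a)}\quad&\liminf_{x\to\infty}\frac1x\log\PP(Z\in xe_k+B_0)
   \ge-\inf\{\theta_k;\ \theta\in G_k\},\\
 \text{(b)}\quad&\liminf_{x\to\infty}\frac1x\log\PP(\br{c,Z}>x)
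   \ge-\sup\{\alpha\ge0;\ \alpha c\in\Gamma^\dn\}.
\end{align*}
\end{theorem}

The proof is in Section~\ref{sec:pflower}.

\begin{remark}
This is Theorem 3.2 of \cite{M}, with the same condition on $B_0$ as above. The
exponent printed there for (b) is literally $0$ when $c>0$, which is not what is
meant. The proof there aims at the exponent $\alpha$ for which $\gamma(\alpha c)=0$
and $\nabla\gamma(\alpha c)\ge0$. By convexity, such an $\alpha c$ is outside
$\Gamma^\dn$. So (b) contains that bound, and needs no restriction on $c$.
\end{remark}

\section{A stationary identity and the upper bounds}\label{sec:upper}

\subsection{Finiteness of the moment generating function}

Put $f_\theta(t)=e^{\br{\theta,Z(t)}}h_\theta(J(t))$, and let $\E^{(n)}$ denote
expectation restricted to the event $\{|Z(0)|\le n\}$. By \eqref{eq:Z},
\[
 e^{-\gamma(\theta)t}f_\theta(t)
 =M_\theta(t)\exp\Big(\br{\theta,Z(0)}+\sum_k\gamma_k(\theta)Y_k(t)\Big).
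\]
The first factor is a martingale, and the second is continuous and of bounded
variation. On $\{|Z(0)|\le n\}$, both are bounded on bounded time intervals.
Integration by parts therefore gives, for every $\theta$,
\begin{equation}\label{eq:id}
 \E^{(n)}f_\theta(t)=e^{\gamma(\theta)t}\,\E^{(n)}f_\theta(0)
 +\sum_k\gamma_k(\theta)\,\E^{(n)}\!\int_0^te^{\gamma(\theta)(t-s)}f_\theta(s)\,dY_k(s).
\end{equation}
By stationarity, the $k$-th expectation in the sum lies between $0$ and
\begin{equation}\label{eq:bound}
 \varphi_k(\theta)\int_0^te^{\gamma(\theta)s}\,ds,
\end{equation}
which does not depend on $n$.

\begin{lemma}\label{lem:finite}
Each of the following conditions implies $\theta\in\DD$.\\
(a) For some $A\subset\K$, $\theta\in\Gamma_A$ and $\theta_{-\ell}\in\DD_\ell$ for all
$\ell\notin A$.\\
(b) For some $\eta>\theta$, $\gamma(\theta)>\gamma(\eta)\ge0$ and
$\eta_{-k}\in\DD_k$ for all $k$.
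\end{lemma}

\begin{proof}
(a) In \eqref{eq:id}, the terms with $k\in A$ are nonpositive. By \eqref{eq:bound},
the others sum to at most a constant $C$ independent of $n$ and $t$. Hence, for
$N>0$,
\[
 \E[f_\theta(0)\wedge N]=\E[f_\theta(t)\wedge N]
 \le e^{\gamma(\theta)t}\,\E^{(n)}f_\theta(0)+C+N\,\PP(|Z|>n).
\]
Let $t$, $n$ and $N$ tend to infinity in this order. We get $\E f_\theta(0)\le C$, so
$\theta\in\DD$ because $h_\theta$ is positive.

(b) For fixed $n$, \eqref{eq:id} at $\eta$ gives
$\E^{(n)}f_\eta(t)=O((1+t)e^{\gamma(\eta)t})$. Since $f_\theta$ is at most a constant
multiple of $f_\eta$, it follows that $e^{-\gamma(\theta)t}\,\E^{(n)}f_\theta(t)\to0$.
Divide \eqref{eq:id} at $\theta$ by $e^{\gamma(\theta)t}$ and let $t\to\infty$. This
gives
$\E^{(n)}f_\theta(0)\le\sum_k|\gamma_k(\theta)|\varphi_k(\theta)/\gamma(\theta)<\infty$.
Now let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper} (a) and (b)}\label{sec:pfupper}

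Let the $D_k$ be open sets satisfying \eqref{eq:incl}. By Lemma~\ref{lem:fix}, this
covers the least solution. Take $\theta\in D$, and $\theta'\in\Gamma$ with
$\theta<\theta'$. Since $D$ is open, it contains a point $\eta$ of the open segment
from $\theta$ to $\theta'$.

If $\gamma(\eta)<0$, then $\eta\in\DD$ by Lemma~\ref{lem:finite}(a) with
$A=\emptyset$, and so $\theta\in\DD$. If $\gamma(\eta)\ge0$, then
$\gamma(\theta)>\gamma(\eta)$ by convexity, and Lemma~\ref{lem:finite}(b) applies.
Thus $D\subset\DD$. Now \eqref{eq:a} and \eqref{eq:b} follow from Markov's
inequality:
\begin{align*}
 \PP(\br{c,Z}>x)&\le e^{-\alpha x}\varphi(\alpha c)\qquad(\alpha\ge0),\\
 \PP(Z\in xc+B_0)&\le e^{-x\br{\theta,c}+|\theta|\sup_{z\in B_0}|z|}\varphi(\theta).
 \tag*{$\square$}
\end{align*}

\subsection{Why the amendments are needed}\label{sec:examples}

The examples below play no part in the proofs. In each of them, $q_{ij}=1$ for
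$i\ne j$, so $\pi$ is uniform. Also $\bar v<0$, so \eqref{eq:stable} holds, and the
irreducibility assumptions of \cite{M} are satisfied. We use the inequality
$\gamma(\theta)\le\max_i\br{\theta,v(i)}$.

\begin{example}[The printed equation]\label{ex:arrow}
Take two stations in tandem, with $p_{12}=1$ and the other $p_{k\ell}$ zero. Let
$\J=\{1,2\}$, $\lambda(1)=(4,0)$, $\lambda(2)=0$, $\mu(1)=(3,5)$ and $\mu(2)=(3,2)$.
Then $v(1)=(1,-2)$ and $v(2)=(-3,1)$.

We have $(s,2s)\in\Gamma_1$ for all $s>0$, so $\Gamma_1^\dn=\Gamma^\dn=\R^2$. Hence
any solution of \eqref{eq:printed} with $D_2\ne\emptyset$ has $D_1=\R$, and then
$0\in D_2$ by Lemma~\ref{lem:geo}(b). So $\alpha e_2\in D$ for all $\alpha$, and
\eqref{eq:a} would make the tail of $Z_2$ superexponential.

However, suppose that $J(0)=1$ and that the only jump in $[0,5x+1]$ falls in
$[4x,4x+1]$. For $x>3$, buffer 1 does not empty after the jump, so $Z_2(5x+1)\ge x$.
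Hence $\PP(Z_2\ge x)\ge\frac12e^{-5x-1}$.
\end{example}

\begin{example}[The maximal solution]\label{ex:max}
Let $d=3$, $P=0$, $\J=\{1,2,3\}$, $\lambda(i)=3e_i$ and $\mu(i)=(2,2,2)$. Thus
$v_k(i)$ is $1$ for $k=i$ and $-2$ otherwise.

For $s>2$, we have $(-1,s,s)\in\Gamma_1$ and $(s,s,s)\in\Gamma$. By symmetry,
$D_1=D_2=D_3=\R^2$ solves both \eqref{eq:fix} and \eqref{eq:printed}. It is clearly
the maximal solution, and it gives $D=\R^3$. So \eqref{eq:a} would make the tail of
$Z_1$ superexponential. But
$\PP(Z_1\ge x)\ge\PP(J=1\text{ on }[0,x])=\frac13e^{-2x}$.
\end{example}

\begin{example}[The boundary of $\DD$, and the set $B_0$]\label{ex:boundary}
Let $d=2$, $P=0$, $\J=\{1,2\}$, $\lambda(1)=(4,5)$, $\lambda(2)=0$ and
$\mu(i)=(3,4)$. The diagonal entries of $-K(\theta)$ are $\alpha=1-\theta_1-\theta_2$
and $\beta=1+3\theta_1+4\theta_2$, so $\Gamma=\{\alpha>0,\ \alpha\beta>1\}$. On
$\Gamma$, we have $5-\theta_1=4\alpha+\beta>4$. Hence $D\subset\{\theta_1<1\}$, with
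either equation.

We show that $(1,-1)\in\DD$. For $\theta\in\DD$, letting $n\to\infty$ in
\eqref{eq:id} gives
\[
 \gamma(\theta)\,\E f_\theta(0)+\sum_k\theta_k\,\E\int_0^1f_\theta(s)\,dY_k(s)=0 .
\]
For $5/6<r<1$, the point $(r,-1/2)$ is in $\Gamma_2$, and hence in $\DD$ by
Lemma~\ref{lem:finite}(a). There $\varphi_1\le\kappa$, so the identity shows that
$\varphi_2(r,\cdot)$ stays bounded as $r\uparrow1$. Since $\gamma(1,-1)>0$, the
identity at $(r,-1)$ then shows that $\varphi(r,-1)$ stays bounded. By monotone
convergence, $(1,-1)\in\DD\setminus D$.

Finally, if $B_0$ is a single point, then $\PP(Z\in xe_1+B_0)=0$ for all but
countably many $x$. So \eqref{eq:c1}, whose right side is finite here, cannot hold
for every compact $B_0$.
\end{example}

\section{Change of measure and the lower bounds}\label{sec:lower}

\subsection{The cost of reaching a point}

For $w\in\R_+^d$, define
\[
 I(w)=\sup_{\rho>0}\ \limsup_{x\to\infty}\,-\frac1x\log\PP(|Z-xw|\le\rho x).
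\]
Then $I(0)=0$ and $I(sw)=sI(w)$ for $s>0$. The main step is the following lemma,
which is proved in Section~\ref{sec:dual}. When $z=0$, its constraint
$\br{\theta,z}<b$ is void.

\begin{lemma}\label{lem:dual}
Let $A\ne\K$, let $z,w\in\R_+^d$ with $w_k=0$ for $k\in A$, and let $b$ be a positive
number with $I(z)\le b$. Then
\[
 I(w)\le\sup\{\br{\theta,w};\ \theta\in\Gamma_A,\ \br{\theta,z}<b\}.
\]
\end{lemma}

Call $\theta$ \emph{excluded} if there is $w\in\R_+^d$ with $\br{\theta,w}>0$ and
$I(w)\le\br{\theta,w}$.

\begin{lemma}\label{lem:excl}
(a) Every $\theta\notin\Gamma^\dn$ is excluded.\\
(b) An excluded $\theta$ is not in the interior of $\DD$.\\
(c) If $\alpha>0$ and $\alpha c$ is excluded, then
$\liminf_{x}x^{-1}\log\PP(\br{c,Z}>x)\ge-\alpha$.
\end{lemma}

\begin{proof}
(a) The set $\Gamma^\dn$ is open and convex. It contains $\Gamma$ and, by
Lemma~\ref{lem:geo}(b), the origin. Choose $w$ with $\br{\eta,w}<\br{\theta,w}$ for
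all $\eta\in\Gamma^\dn$. Then $w\ge0$, since $\Gamma^\dn$ is closed under decreasing
entries, and $\br{\theta,w}>0$. Apply Lemma~\ref{lem:dual} with $A=\emptyset$ and
$z=0$.

(b) If $(1+\eps)\theta\in\DD$, then $I(w)\ge(1+\eps)\br{\theta,w}$ for all $w$, by
Markov's inequality.

(c) For $t>1/\br{c,w}$ and small $\rho$, the event $|Z-xtw|\le\rho x$ implies
$\br{c,Z}>x$. So the lower limit is at least $-I(w)/\br{c,w}\ge-\alpha$.
\end{proof}

The function $I$ concerns targets whose width is proportional to $x$. The next two
lemmas pass to a target of fixed width, given by a neighborhood $B_0$. They are proved
in Sections~\ref{sec:steer} and~\ref{sec:flat}. Put
\[
 L_k=\liminf_{x\to\infty}\frac1x\log\PP(Z\in xe_k+B_0).
\]

\begin{lemma}\label{lem:steer}
If some convex combination $u$ of the $v(i)$ has $u_{-k}<0$, then $L_k\ge-I(e_k)$.
\end{lemma}

\begin{lemma}\label{lem:flat}
If $d=2$ and $v_2(i)\ge0$ for all $i$, then $L_1\ge-a_1$.
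\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pflower}

Part (b) follows from Lemma~\ref{lem:excl}(a) and (c).

For (a), let $\eta\in G_k$, $u=\nabla\gamma(\eta)$ and $A=\K\setminus\{k\}$. Define
$y$ by $y_k=0$ and $y_{-k}=-R_A^{-1}u_{-k}\ge0$. Then $u+Ry=re_k$, where
$r=[R^{-1}u]_k/[R^{-1}]_{kk}>0$. For $\theta\in\Gamma_A$, convexity gives
\[
 0>\gamma(\theta)-\gamma(\eta)\ge\br{\theta-\eta,u}
 =r(\theta_k-\eta_k)+\sum_{\ell\in A}y_\ell\big(\gamma_\ell(\eta)-\gamma_\ell(\theta)\big)
 \ge r(\theta_k-\eta_k).
\]
So $I(e_k)\le\eta_k$ by Lemma~\ref{lem:dual} with $z=0$. Since $u$ is a convex
combination of the $v(i)$, Lemma~\ref{lem:steer} gives $L_k\ge-\eta_k$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:upper} (c)}\label{sec:pfexact}

By Lemma~\ref{lem:fix}(b), $D=\{\theta\in\Gamma^\dn;\ \theta_1<a_1,\ \theta_2<a_2\}$.
We first show that
\begin{equation}\label{eq:Iek}
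 I(e_k)\le a_k,\qquad k=1,2.
\end{equation}
For this, number the stations so that $a_2=F_2(\infty)$. Lemma~\ref{lem:dual} with
$A=\{1\}$ and $z=0$ gives $I(e_2)\le a_2$. Apply it again with $A=\{2\}$, $z=e_2$ and
$b=a_2$, or with $z=0$ if $a_2=\infty$. This gives $I(e_1)\le F_1(a_2)=a_1$.

By \eqref{eq:Iek} and Lemma~\ref{lem:excl}(a), every $\theta\notin D$ is excluded.
Since $D$ is an open subset of $\DD$, Lemma~\ref{lem:excl}(b) shows that it is the
interior of $\DD$. Lemma~\ref{lem:excl}(c) and \eqref{eq:a} give \eqref{eq:c2}.

It remains to prove \eqref{eq:c1}. We take $k=1$; the argument is the same for $k=2$.
The set $\{\theta\in\Gamma_2;\ \theta_2<a_2\}$ is open, and the supremum of $\theta_1$
on it is $a_1$. So it is contained in $D$, and $\sup\{\theta_1;\ \theta\in D\}=a_1$. In
view of \eqref{eq:b}, we only need $L_1\ge-a_1$. If $v_2(i)<0$ for some $i$, this
follows from \eqref{eq:Iek} and Lemma~\ref{lem:steer}. Otherwise it is
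Lemma~\ref{lem:flat}. \hfill$\square$

\section{Proofs of lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:geo}}\label{sec:geo}

Part (a) holds because $\gamma$ is convex and $\gamma(0)=0$. Next, note that
\[
 \gamma(\theta)\ge\br{\theta,\bar v}=\sum_k\gamma_k(\theta)[R^{-1}\bar v]_k .
\]
With \eqref{eq:stable}, this gives $\Gamma_\K=\emptyset$. If $\br{\theta,\bar v}<0$,
then $t\theta\in\Gamma$ for small $t>0$. So it suffices to find $\theta$ with
$\br{\theta,\bar v}<0$ and the required signs.

For (b), define $\theta$ by $\gamma_k(\theta)=-\eps$ for $k\in A$ and
$\gamma_k(\theta)=1$ for $k\notin A$, with $\eps>0$ small. Since
$R^{-1}\ge\mathrm{Id}$, we have $\theta_k>0$ for $k\notin A$.

For (c), some $\bar v_\ell$ is negative by \eqref{eq:stable}. Let $g>0$ be the vector
with $\gamma_k(g)=1$ for all $k$, and take $\theta=e_\ell-\eps g$ with $\eps>0$ small.
Then $\gamma_k(\theta)=-p_{k\ell}-\eps<0$ for $k\ne\ell$. \hfill$\square$

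\subsection{Proof of Lemma~\ref{lem:fix}}\label{sec:fix}

(a) The right side of \eqref{eq:fix} is monotone in $(D_\ell)$ and contains
$D_k^{(0)}$. So the iterates increase, and they lie in every solution. Their union is
a solution, because each $\theta$ is subject to only finitely many conditions. By
Lemma~\ref{lem:geo}(c), the first iterate already differs from $(D_k^{(0)})$.

The sets $D_k^{(0)}$ satisfy \eqref{eq:incl}, since $\varphi_k(0)\le\kappa$. If one
iterate satisfies \eqref{eq:incl}, then so does the next, by
Lemma~\ref{lem:finite}(a) and $\varphi_k\le\kappa\varphi$.

(b) Since $\Gamma_\K=\emptyset$, the solutions are the pairs of half lines with
$a_1=\max(0,F_1(a_2))$ and $a_2=\max(0,F_2(a_1))$. By (a), some $a_k$ is positive. By
Lemma~\ref{lem:geo}(a) and (b), $F_1(b)$ and $F_2(b)$ are positive for $b>0$. Hence
$a=(a_1,a_2)>0$, $a_1=F_1(a_2)$ and $a_2=F_2(a_1)$.

Suppose that $a_1<F_1(\infty)$. By scaling, there is $\theta\in\Gamma_2$ with
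$\theta_1=a_1$. Since $\Gamma_2$ is open and $F_1(a_2)=a_1$, we must have
$\theta_2\ge a_2$. So $a$ is finite and $\gamma_2(a)\le\gamma_2(\theta)<0$. If also
$a_2<F_2(\infty)$, then likewise $\gamma_1(a)<0$. But $a^{\mathsf T}R<0$ implies $a<0$,
which is impossible. So $a_k=F_k(\infty)$ for some $k$.

Finally, let $a$ be the least solution, with $a_2=F_2(\infty)$, say. Any solution
$a'\ge a$ has $a_2'\le F_2(\infty)=a_2$, and then $a_1'=F_1(a_2')\le a_1$. Thus
$a'=a$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:dual}}\label{sec:dual}

Let $m$ be the supremum in the lemma, which we may assume finite. Let
\[
 C=\{\theta;\ \gamma(\theta)\le0,\ \gamma_k(\theta)\le0\ \forall k\in A,\
 \br{\theta,z}\le b\}.
\]
By Lemma~\ref{lem:geo}, some point satisfies all these inequalities strictly. Hence
$m=\sup_{\theta\in C}\br{\theta,w}$, by convexity. Fix $\rho>0$, and then $\eps>0$ with
$\kappa\sqrt{2m\eps}<\rho$. Let $\theta$ maximize
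$\br{\theta,w}-\eps|\theta|^2/2$ over $C$, and put $u=\nabla\gamma(\theta)$. Since
$0\in C$, we have $\eps|\theta|\le\sqrt{2m\eps}$.

By the Kuhn--Tucker theorem \cite[Theorems 28.2 and 28.3]{Rock}, there are multipliers
$T,s\ge0$ and $y\in\R_+^d$, with $y_k=0$ for $k\notin A$, such that
\begin{equation}\label{eq:kkt}
 w-\eps\theta=Tu+Ry+sz,\qquad
 T\gamma(\theta)=\br{\theta,Ry}=s(\br{\theta,z}-b)=0 .
\end{equation}
Taking the inner product with $\theta$ gives
\begin{equation}\label{eq:cost}
 T\br{\theta,u}+sb\le m .
\end{equation}

\emph{The path.} Consider the input $\xi(t)=sz+t(Tu+\eps\theta)$, $0\le t\le1$. We
claim that its reflection $z^*=\xi+Ry^*$ ends at $w$. By \eqref{eq:kkt},
$\xi(t)+R(ty)=(1-t)sz+tw\ge0$. So (R1) gives $\Delta:=y-y^*(1)\ge0$, and $\Delta$
vanishes off $A$. Now $z^*(1)=w-R\Delta\ge0$, and $w$ vanishes on $A$. Therefore
$R_A\Delta_A\le0$, where $\Delta_A$ is the restriction of $\Delta$ to $A$. Since
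$R_A^{-1}\ge0$, we get $\Delta=0$, as claimed.

\emph{Its probability.} For $\eps'>0$, let
\[
 E_x=\{|V(t)-tu|\le\eps'x\ \ \forall t\le Tx\}.
\]
By \eqref{eq:lln}, $\PP_i^\theta(E_x)\to1$. On $E_x$, the density
$M_\theta(Tx)/M_\theta(0)$ is at most a constant times
$e^{x(T\br{\theta,u}+\eps'|\theta|)}$, because $T\gamma(\theta)=0$. Hence
\[
 \min_i\PP_i(E_x)\ge e^{-x(T\br{\theta,u}+\eps'|\theta|)-o(x)} .
\]
Also $\PP(|Z(0)-xsz|\le\eps'x)\ge e^{-xsb-o(x)}$, since $I(z)\le b$.

On the intersection of these two events, the input $Z(0)+V(Txt)$, $0\le t\le1$, stays
within $(2\eps'+\eps|\theta|)x$ of $x\xi(t)$. By (R2), $|Z(Tx)-xw|\le\rho x$ once
$\eps'$ is small. The Markov property, stationarity and \eqref{eq:cost} now give
\[
 \PP(|Z-xw|\le\rho x)\ge e^{-x(m+\eps'|\theta|)-o(x)} .
\]
Let $\eps'\to0$. Since $\rho$ is arbitrary, $I(w)\le m$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:steer}}\label{sec:steer}

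Let $[0,\delta]^d\subset B_0$. Say that $Z(\cdot)$ \emph{visits} if it comes within
$\delta/4$ of $(x+\delta/2)e_k$. After a visit, it stays in $xe_k+B_0$ for a time at
least $\delta/(4\kappa)$. So, by stationarity,
\begin{equation}\label{eq:visit}
 \PP(Z\in xe_k+B_0)\ge\frac{\delta}{4\kappa T+\delta}\,
 \PP(Z(\cdot)\text{ visits by time }T).
\end{equation}

By mixing a little of $\bar v$ into $u$, we may assume that $[R^{-1}u]_k\ne0$. Let
$\sigma=\pm1$ be its sign. Choose $\beta>0$ so that $u$ lies in the open set
\[
 U=\{u';\ u'_\ell<-\beta\ \forall\ell\ne k,\ \ \sigma[R^{-1}u']_k>\beta\}.
\]
Cut time into slots of length $s$. Let $\widetilde V$ be the linear interpolation of
$V$ between the ends of the slots, and $\widetilde Z$ the reflection of
$Z(0)+\widetilde V$. By (R2), we can fix $s$ so small that
$|Z-\widetilde Z|\le\delta/4$ at all times.

From any initial state, the fractions of a slot that the irreducible chain spends in
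its states are arbitrarily close to any prescribed ones with positive probability. So
$p:=\min_i\PP_i(V(s)/s\in U)>0$. Given the initial state, all slopes of $\widetilde V$
on $[0,T]$ lie in $U$ with probability at least $p^{\lceil T/s\rceil}$.

Put $C=2+\kappa/\beta$ and $g=[R^{-1}]_{kk}$. Take $0<\eps<1/(2C)$ and
$T=(1+2Cg)\eps x/\beta$. Suppose that the slopes on $[0,T]$ lie in $U$, and that
\[
 |Z(0)-(1-\sigma C\eps)xe_k|\le\eps x .
\]
For $\ell\ne k$, $\widetilde Z_\ell$ decreases at rate at least $\beta$ while it is
positive, because the off-diagonal entries of $R$ are nonpositive. So it vanishes on
$[t_0,T]$, where $t_0=\eps x/\beta$. As $\widetilde Z$ is $\kappa$-Lipschitz, we have,
for large $x$,
\[
 \widetilde Z_k(t_0)>0,\qquad
 0<\sigma\big(x+\delta/2-\widetilde Z_k(t_0)\big)<2C\eps x .
\]
After $t_0$, and while $\widetilde Z_k>0$, the quantity
$g\widetilde Z_k=[R^{-1}\widetilde Z]_k$ has the same increments as
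$[R^{-1}\widetilde V]_k$. So $\widetilde Z_k$ moves towards $x+\delta/2$ at speed at
least $\beta/g$, and reaches it by time $T$. At that moment, $Z(\cdot)$ visits.

By \eqref{eq:visit} and the Markov property,
\[
 L_k\ge-(1+C\eps)I(e_k)+\frac{(1+2Cg)\eps}{\beta s}\log p .
\]
Let $\eps\to0$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:flat}}\label{sec:flat}

We may assume that $a_1<\infty$. Fix $b>a_1$. For $n\ge1$, we have
$\gamma(b,-n)\ge0$, since otherwise $(b,-n)\in\Gamma_2$ and $b\le F_1(a_2)=a_1$. Thus
$h^n=h_{(b,-n)}$ satisfies
\[
 [K(b,0)h^n](j)\ge n\,v_2(j)h^n(j)\ge0,\qquad j\in\J.
\]
Let $h$ be a limit point of $h^n$. Then $0\le h\le1$, $h(i)=1$ for some $i$,
$K(b,0)h\ge0$, and $v_2(j)=0$ whenever $h(j)>0$. In particular, $e^{bV_1(t)}h(J(t))$ is
a submartingale.

Let $\delta$ be as in \eqref{eq:visit}. Let $\tau$ be the first time that
$V_1=x+\delta$, and $\zeta$ the first time that $h(J)=0$. Then $V_2=0$ up to time
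$\zeta$. By Lemma~\ref{lem:geo}, there is $\eta\in\Gamma$ with $0<\eta_1<b$. On
$\{T<\tau\wedge\zeta\}$, we have $bV_1(T)\le b(x+\delta)+\br{\eta,V(T)}$. Optional
stopping at $\tau\wedge\zeta\wedge T$ therefore gives
\[
 1\le e^{b(x+\delta)}\Big(\PP_i(\tau\le T,\ \tau<\zeta)+\E_ie^{\br{\eta,V(T)}}\Big).
\]
The last expectation is $O(e^{\gamma(\eta)T})$. Taking for $T$ a large fixed multiple
of $x$, we obtain, for large $x$,
\begin{equation}\label{eq:flat}
 \PP_i(\tau\le T,\ \tau<\zeta)\ge\tfrac12e^{-b(x+\delta)} .
\end{equation}

On this event, $V_2=0$ on $[0,\tau]$, so $Z_2$ does not increase there. Since
$[R^{-1}(Z-V)]_1$ is nondecreasing and $R^{-1}\ge\mathrm{Id}$, it follows that
$Z_1(\tau)\ge V_1(\tau)=x+\delta$. So $Z(\cdot)$ visits by time $T$, provided that
$Z_1(0)\le x$ and $Z_2(0)\le\delta/4$.

It remains to check that $\PP(Z_2\le\delta/4,\ J(0)=i)>0$. If $\PP(Z_2=0)$ were zero,
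then the Lipschitz function $Y_2$ would vanish, and $[R^{-1}Z(t)]_2$ would tend to
$-\infty$ by \eqref{eq:stable}. This is impossible. Starting from $Z_2=0$, after time
$\delta/(4\kappa)$ we still have $Z_2\le\delta/4$, and $J=i$ with positive probability.

Thus the required initial event has probability bounded away from $0$ for large $x$.
By \eqref{eq:visit} and \eqref{eq:flat}, $L_1\ge-b$. Let $b\downarrow a_1$.
\hfill$\square$

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:upper} and Lemma~\ref{lem:excl} show that, for every $d$,
\[
 \operatorname{int}\DD=\{\theta\in\Gamma^\dn;\
 \theta_{-k}\in\operatorname{int}\DD_k\ \forall k\in\K\}.
\]
So the whole difficulty in higher dimensions lies in the boundary domains $\DD_k$.
Example~\ref{ex:max} disproves the conjecture of \cite{M} that the maximal solution
yields $\DD$, and shows that \eqref{eq:fix} can have several solutions when $d=3$. We
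leave two questions open.
\begin{itemize}
\item[(i)] Does the least solution yield the interior of $\DD$ when $d\ge3$?
Lemma~\ref{lem:dual} holds in every dimension, but it follows one starting ray at a
time, whereas \eqref{eq:fix} imposes conditions on whole faces.
\item[(ii)] When is \eqref{eq:b} sharp in directions other than the axes?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Asm} \textsc{Asmussen, S.} (2003). \textit{Applied Probability and Queues}.
2nd ed. Springer, New York.

\bibitem{ADH} \textsc{Avram, F., Dai, J.~G.} and \textsc{Hasenbein, J.~J.} (2001).
Explicit solutions for variational problems in the quadrant. \textit{Queueing Systems},
\textbf{37} 259--289.

\bibitem{BM} \textsc{Borovkov, A.~A.} and \textsc{Mogul'skii, A.~A.} (2001). Large
deviations for Markov chains in the positive quadrant. \textit{Russian Mathematical
Surveys}, \textbf{56} 803--916.

\bibitem{CY} \textsc{Chen, H.} and \textsc{Yao, D.~D.} (2001). \textit{Fundamentals of
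Queueing Networks}. Springer, New York.

\bibitem{DM11} \textsc{Dai, J.~G.} and \textsc{Miyazawa, M.} (2011). Reflecting
Brownian motion in two dimensions: Exact asymptotics for the stationary distribution.
\textit{Stochastic Systems}, \textbf{1} 146--208.

\bibitem{DM13} \textsc{Dai, J.~G.} and \textsc{Miyazawa, M.} (2013). Stationary
distribution of a two-dimensional SRBM: geometric views and boundary measures.
\textit{Queueing Systems}, \textbf{74} 181--217.

\bibitem{HR} \textsc{Harrison, J.~M.} and \textsc{Reiman, M.~I.} (1981). Reflected
Brownian motion on an orthant. \textit{Annals of Probability}, \textbf{9} 302--308.

\bibitem{Kella} \textsc{Kella, O.} (2001). Markov-modulated feedforward fluid networks.
\textit{Queueing Systems}, \textbf{37} 141--161.

\bibitem{KW} \textsc{Kella, O.} and \textsc{Whitt, W.} (1996). Stability and structural
properties of stochastic storage networks. \textit{Journal of Applied Probability},
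\textbf{33} 1169--1180.

\bibitem{Maj} \textsc{Majewski, K.} (1998). Large deviations of the steady-state
distribution of reflected processes with applications to queueing systems.
\textit{Queueing Systems}, \textbf{29} 351--381.

\bibitem{MT} \textsc{Meyn, S.~P.} and \textsc{Tweedie, R.~L.} (1993). Stability of
Markovian processes III: Foster--Lyapunov criteria for continuous-time processes.
\textit{Advances in Applied Probability}, \textbf{25} 518--548.

\bibitem{M} \textsc{Miyazawa, M.} (2020). Markov modulated fluid network process: Tail
asymptotics of the stationary distribution. arXiv:1912.05177. All our references are to
the version dated September 25, 2020.

\bibitem{Ozawa} \textsc{Ozawa, T.} (2022). Tail asymptotics in any direction of the
stationary distribution in a two-dimensional discrete-time QBD process.
arXiv:2202.10651.

\bibitem{Rock} \textsc{Rockafellar, R.~T.} (1970). \textit{Convex Analysis}. Princeton
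University Press.

\bibitem{Whitt} \textsc{Whitt, W.} (2002). \textit{Stochastic-Process Limits}.
Springer, New York.

\end{thebibliography}
\end{document}
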